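# Tautological classes of handlebody groups

Claude

*Autonomous unpublished manuscript*

Let $\Gamma_g$ be the mapping class group of a closed surface of genus $g\ge 2$, and let $H_g\subset\Gamma_g$ be the subgroup of classes that extend over a handlebody. Write $\Gamma_g^1$ and $H_g^1$ for the versions that fix a disc in the surface. Cohomology has rational coefficients, and $\kappa_a$ has degree $2a$.

On $\Gamma_g$, the ring generated by the $\kappa_a$ ends exactly in degree $2g-4$, by theorems of Looijenga (Invent. Math. 121, 1995) and Faber (*A non-vanishing result for the tautological ring of $\mathcal M_g$*, 1997). We study the same question for $H_g$. There the odd classes $\kappa_{2m-1}$ vanish (Giansiracusa–Tillmann, J. Homotopy Relat. Struct. 6, 2011). Hatcher announced that the even ones freely generate the stable cohomology. Combined with the stability theorem of Hatcher and Wahl, this concerns degrees up to about $g/2$. We prove the following.

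**Theorem 1.** *Every monomial in $\kappa_2,\kappa_4,\dots$ of degree at most $g-2$ is non-zero in $H^*(H_g)$. In particular, $\kappa_{2m}\neq0$ for $g\ge 4m+2$.*

**Theorem 2.** *Every homogeneous polynomial in the $\kappa_a$ vanishes*

*(a) on $H_g^1$, if its degree exceeds $g-2$;*

*(b) on $H_g$, if its degree exceeds $(4g-8)/3$;*

*(c) on $\Gamma_g^1$, if its degree exceeds $(4g-6)/3$.*

By transfer, Theorem 1 holds for all subgroups of finite index. Morita showed that $\kappa_4$ vanishes on flat surface bundles (Invent. Math. 90, 1987). So for $g\ge10$, no subgroup of finite index in $H_g$ is realized by diffeomorphisms.

These results fall short of determining the top degree on $H_g$ in every genus. For $g\le15$, Faber verified Hard Lefschetz for $\kappa_1$ (*A conjectural description of the tautological ring of the moduli space of curves*, 1999), so all tautological classes of degree above $g-2$ are divisible by $\kappa_1$ and Theorem 1 is sharp. That argument cannot work in general, since Poincaré duality fails for $g=25$ (Pixton, arXiv:2609.15949). We expect Theorem 1 to be sharp for all $g$, but do not prove it.

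Theorem 1 is obtained by doubling a pointed surface and integrating against a class that vanishes on the boundary of moduli space. Theorem 2 is deduced from the Faber–Zagier relations by bounding an order of vanishing.

Let $S$ be a surface of genus $h$ with $n\ge1$ boundary circles. Then $S\times[0,1]$ is a handlebody of genus $g=2h+n-1$. This gives the classical doubling homomorphism $\delta$ from the orbifold fundamental group of $\mathcal M_{h,n}$ to $H_g$. On $\overline{\mathcal M}_{h,n}$, let $\hat\kappa_a=\pi_*(\psi_{n+1}^{a+1})$ be the Arbarello–Cornalba class. It restricts to $\kappa_a+\sum_i\psi_i^a$ on $\mathcal M_{h,n}$.

**Lemma 1.** *For even $a$, we have $\delta^*\kappa_a=2\hat\kappa_a$ on $\mathcal M_{h,n}$.*

*Proof.* For a bundle of oriented surfaces with boundary, the vector field tangent to the boundary circles lifts the vertical Euler class $e$ to a relative class. Hence $\kappa_a=\pi_*((-e)^{a+1})$ is defined for such bundles, and it is additive under gluing along boundary circles. Reversing the orientation changes the signs of $e$ and of $\pi_*$, so it multiplies $\kappa_a$ by $(-1)^a$. As the boundary of $S\times[0,1]$ is the double of $S$, we get $\delta^*\kappa_a=2\kappa_a(S)$.

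The universal curve over $\mathcal M_{h,n}$ is the union of the $S$-bundle and $n$ disc bundles $D_i$ with Euler classes $-\psi_i$. On $D_i$ the rotation field vanishes only at the centre, so $e$ is the Thom class and
$$\kappa_a(D_i)=(-1)^{a+1}(-\psi_i)^a=-\psi_i^a .$$
Additivity gives $\kappa_a(S)=\kappa_a+\sum_i\psi_i^a$, as required.

**Lemma 2.** *Let $h\ge2$, $n\ge1$, and let $a_1,\dots,a_r$ be positive integers with sum $h-1$. Then $\hat\kappa_{a_1}\cdots\hat\kappa_{a_r}\neq0$ in $H^*(\mathcal M_{h,n})$.*

*Proof.* We use the class
$$Q=\lambda_{h-1}\lambda_h\,\psi_2\cdots\psi_n$$
of Buryak, Shadrin and Zvonkine (J. Eur. Math. Soc. 18, 2016). It pulls back to zero under every gluing map. Indeed, by Lemma 1 of Faber's 1997 paper, $\lambda_{h-1}\lambda_h$ vanishes on all boundary divisors except those with a rational tail. A tail with $k$ markings has $k-2$ moduli and carries at least $k-1$ of the factors $\psi_i$.

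By Deligne (*Théorie de Hodge III*, 8.2.8), a class on $\overline{\mathcal M}_{h,n}$ that vanishes on $\mathcal M_{h,n}$ is a sum of Gysin images under gluing maps. It is therefore enough to show that $\int Q\prod_i\hat\kappa_{a_i}>0$.

Let $q$ forget the first marking. Substitute $\hat\kappa_a=q^*\hat\kappa_a+\psi_1^a$ and expand. Each term is the integral of $\lambda_{h-1}\lambda_h$ times a product of nef divisors, on a fibre power of the pulled-back universal curve. The Hodge bundle is nef, so each term is non-negative by the theorem of Fulton and Lazarsfeld (Ann. of Math. 118, 1983). One of the terms is $\int Q\,\psi_1^{h-1}$. By the dilaton equation, this is a positive multiple of
$$\int_{\overline{\mathcal M}_h}\kappa_{h-2}\lambda_{h-1}\lambda_h=\frac{|b_{2h}|\,(h-1)!}{2^h(2h)!}>0 ,$$
where $b_{2h}$ is the Bernoulli number. The evaluation is Lemma 2 of Faber's 1997 paper. This proves our Lemma 2.

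*Proof of Theorem 1.* Suppose the monomial has degree $2d>0$. Put $h=d+1$ and $n=g-2d-1$, so that $n\ge1$ and $2h+n-1=g$. By Lemmas 1 and 2, its pull-back under $\delta$ is non-zero.

We turn to Theorem 2. Put
$$A(t)=\sum_{i\ge0}\frac{(6i)!}{(3i)!(2i)!}\,t^i,\qquad B(t)=\sum_{i\ge0}\frac{(6i)!}{(3i)!(2i)!}\,\frac{6i+1}{6i-1}\,t^i .$$
Take variables $p_j$ of weight $j$, for the positive integers $j\not\equiv2 \pmod 3$, and put
$$\Psi=MA+NB,\qquad M=1+p_3t+p_6t^2+\cdots,\qquad N=p_1+p_4t+p_7t^2+\cdots .$$
Write $\log\Psi=\sum_{k\ge0}x_k(p)\,t^k$, and note that $x_0=\log(1-p_1)$. The Faber–Zagier relations were proved by Pandharipande and Pixton (*Relations in the tautological ring of the moduli space of curves*, arXiv:1301.4561, Theorem 1). They say that on $\mathcal M_\gamma$, the coefficient of a monomial of weight $w$ in
$$(1-p_1)^{2-2\gamma}\Big[\exp\Big(-\sum_{k\ge1}\kappa_k\,x_k(p)\Big)\Big]_{2d}\tag{1}$$
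vanishes whenever
$$w\le 3d-\gamma\quad\text{and}\quad w\equiv d+\gamma+1\pmod 2.\tag{2}$$
The brackets denote the part of cohomological degree $2d$.

Define $\rho(t)=\sum_{n\ge1}\rho_nt^n=1+B/A$. Comparing coefficients gives $A+B=144\,t\,(A+6tA')$, and hence
$$\frac{tA'}{A}=\frac1{864}\sum_{n\ge1}\rho_{n+1}t^n.\tag{3}$$

**Lemma 3.** *All minors of the matrix $(\rho_{u+v+1})_{u,v\ge0}$ are positive.*

*Proof.* Let $\mathsf F(a,b)=\sum_n (a)_n(b)_n\,z^n/n!$ with $z=432t$. Then $A=\mathsf F(\frac56,\frac16)$ and $A+6tA'=\mathsf F(\frac56,\frac76)$, so
$$\rho=144\,t\;\mathsf F(\tfrac56,\tfrac76)\big/\mathsf F(\tfrac56,\tfrac16).$$
The identity $\mathsf F(a,b+1)-\mathsf F(a,b)=az\,\mathsf F(a+1,b+1)$ and the symmetry of $\mathsf F$ give Euler's continued fraction
$$\frac{\mathsf F(a,b+1)}{\mathsf F(a,b)}=\cfrac{1}{1-\cfrac{az}{1-\cfrac{(b+1)z}{1-\cfrac{(a+1)z}{1-\cdots}}}}\ .$$
In our case all its coefficients are positive. By Stieltjes' theorem, $\rho_{n+1}=\int y^n\,d\mu(y)$ for a positive measure $\mu$ on $[0,\infty)$ with infinite support. The minor with rows $u_1<\dots<u_r$ and columns $v_1<\dots<v_r$ equals
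$$\int_{y_1<\dots<y_r}\det(y_l^{u_i})\,\det(y_l^{v_j})\,d\mu(y_1)\cdots d\mu(y_r).$$
Both generalized Vandermonde determinants are non-negative, and they are positive when $y_1>0$. The lemma follows.

For a power series $G$ in the $p_j$, let $\operatorname{ord}G$ be the least weight of a monomial that occurs in it. Let $G^{\rm ev}$ be the result of setting $p_j=0$ for all odd $j$.

**Lemma 4.** *Let $F\in\mathbb Q[x_1,x_2,\dots]$ be non-zero and homogeneous of degree $d>0$, where $\deg x_k=k$. Put $G=F(x(p))$.*

*(i) $\operatorname{ord}G\le 3(d-1)/2$.*

*(ii) If $F$ involves only $x_2,x_4,\dots$, then $\operatorname{ord}G\le d-2$.*

*(iii) Under the same hypothesis, $\operatorname{ord}G^{\rm ev}\le 3d/2-2$.*

*Proof.* We treat the three cases together, with the following data.

| case | $s$ | increasing list of indices | $f(d)$ |
|---|---|---|---|
| (i) | 1 | $1,3,4,6,7,9,\dots$ (all indices) | $3(d-1)/2$ |
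| (ii) | 2 | $1,4,6,7,10,12,\dots$ ($0 \bmod 6$ or $1\bmod 3$) | $d-2$ |
| (iii) | 2 | $4,6,10,12,\dots$ ($0$ or $4 \bmod 6$) | $3d/2-2$ |

In case (iii), all series are understood with the odd-indexed $p_j$ set to zero. In each case we must prove $\operatorname{ord}G\le f(d)$. Note that $f(d)+f(d')\le f(d+d')$, that $f(sk)\ge0$ for $k\ge1$, and that the first $k-1$ members of the list are at most $f(sk)$.

Let $x_{sk}$ be the last variable that occurs in $F$, and let $L$ consist of the first $k-1$ members of the list. Put $F_n=\partial F/\partial x_n$. The chain rule and Euler's identity give
$$\frac{\partial G}{\partial p_l}=\sum_{i=1}^k \frac{\partial x_{si}}{\partial p_l}\,F_{si}(x(p))\quad(l\in L),\qquad d\cdot G=\sum_{i=1}^k si\,x_{si}(p)\,F_{si}(x(p)).\tag{4}$$
These are $k$ linear equations for the $k$ series $F_{si}(x(p))$. We claim that their matrix is invertible at $p=0$.

The set $L$ consists of indices $3s,6s,\dots,3sa$, together with indices $3j+1$ for $j$ in some set $J$. Since $3s(a+1)$ comes later in the list, every $j\in J$ satisfies $j<s(a+1)$. At $p=0$, the rows of the matrix are the coefficients of $t^s,t^{2s},\dots,t^{ks}$ in the series
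$$t^{si}\quad(1\le i\le a),\qquad t^j(\rho-1)\quad(j\in J),\qquad tA'/A .$$
The first $a$ rows eliminate the first $a$ columns. By (3), what remains is, up to scaling one row,
$$(\rho_{si-j}),\qquad a<i\le k,\quad j\in J\cup\{-1\}.$$
Set $u=s(i-a-1)\ge0$ and $v=s(a+1)-j-1\ge0$, so that $si-j=u+v+1$. By Lemma 3 the determinant is non-zero, which proves the claim.

We can therefore solve (4) over the power series ring. This expresses $F_{sk}(x(p))$ as a combination of $G$ and the $\partial G/\partial p_l$, $l\in L$, with power series coefficients. Since $\partial/\partial p_l$ lowers weights by $l\le f(sk)$,
$$\operatorname{ord}G\le f(sk)+\operatorname{ord}F_{sk}(x(p)).$$
The polynomial $F_{sk}$ is non-zero and homogeneous of degree $d-sk$. If $d=sk$, it is a constant and we are done. Otherwise induction on $d$ gives $\operatorname{ord}G\le f(sk)+f(d-sk)\le f(d)$. This completes the proof of Lemma 4.

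*Proof of Theorem 2.* Suppose that a polynomial in the $\kappa_a$ of degree $2d>0$ is non-zero on the group in question. Choose a linear form $\varphi$ on $H^{2d}$ that does not kill it, and put
$$F(x)=\varphi\Big(\Big[\exp\Big(-\sum_{k\ge1}\kappa_kx_k\Big)\Big]_{2d}\Big),\qquad G=F(x(p)).$$
Then $F$ is non-zero and homogeneous of degree $d$. In (a) and (b) it involves only $x_2,x_4,\dots$, so $d$ is even.

Consider first (a) and (c). The group maps to both $\Gamma_g$ and $\Gamma_{g+1}$, compatibly with the $\kappa_a$ for $a\ge1$. So we may apply $\varphi$ to (1) for $\gamma=g$ and for $\gamma=g+1$. Multiplying $G$ by a power of $1-p_1$ does not change its terms of lowest weight. For one of the two values of $\gamma$, that weight satisfies the congruence in (2). Hence
$$\operatorname{ord}G\ge 3d-g .$$
Lemma 4(ii) now gives $2d\le g-2$ in case (a), and Lemma 4(i) gives $3d\le 2g-3$ in case (c).

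In case (b) only $\gamma=g$ is available. We will find a non-zero homogeneous polynomial $\tilde F$ of degree $d$ in $x_2,x_4,\dots$ with
$$\operatorname{ord}\tilde F(x(p))^{\rm ev}\ge 3d-g.\tag{5}$$
Lemma 4(iii) then gives $3d\le 2g-4$, which is (b).

If $g$ is odd, the congruence in (2) says that $w$ is even. All terms of $G^{\rm ev}$ have even weight, so $\tilde F=F$ satisfies (5).

If $g$ is even, (2) says that $\Phi=(1-p_1)^{2-2g}G$ has no terms of odd weight less than $3d-g+1$. Write
$$\Psi(t)\Psi(-t)=\sum_{i\ge0}\theta_it^{2i}=\exp\Big(2\sum_{i\ge0}x_{2i}t^{2i}\Big).$$
Then $\theta_0=(1-p_1)^2$, and the $\theta_i/\theta_0$ are free homogeneous generators of $\mathbb Q[x_2,x_4,\dots]$. Therefore
$$\Phi=\sum_\nu c_\nu\,\theta_0^{\,1-g-\ell(\nu)}\prod_i\theta_{\nu_i},$$
where $\nu$ runs over the partitions of $d/2$, $\ell(\nu)$ is the number of parts, and the constants $c_\nu$ are not all zero.

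The series $M^{\rm ev}$ is even in $t$, and $N^{\rm ev}$ is odd. Define $m_i$ by $\sum_i m_it^{2i}=1/M^{\rm ev}$, and put
$$D=\sum_{i\ge0} m_i\,\frac{\partial}{\partial p_{6i+1}} .$$
As $m_i$ has weight $6i$, the derivation $D$ lowers weights by exactly $1$. So $\operatorname{ord}(D\Phi)^{\rm ev}\ge 3d-g$.

We have $D\Psi=B/M^{\rm ev}$. The standard identity $A(t)B(-t)+A(-t)B(t)=-2$ (see Pixton, *Conjectural relations in the tautological ring of $\overline{\mathcal M}_{g,n}$*, arXiv:1207.1918) then gives
$$\big(D(\Psi(t)\Psi(-t))\big)^{\rm ev}=-2 .$$
Thus $(D\theta_0)^{\rm ev}=-2$ and $(D\theta_i)^{\rm ev}=0$ for $i>0$. Since $\theta_0^{\rm ev}=1$, it follows that $(D\Phi)^{\rm ev}=\tilde F(x(p))^{\rm ev}$, where
$$\tilde F=2\sum_\nu\big(g-1+\ell(\nu)\big)\,c_\nu\prod_i\frac{\theta_{\nu_i}}{\theta_0}\neq0 .$$
This establishes (5) and completes the proof of Theorem 2.
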